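\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Gaussian Decay at Every Coupling in}\\[3mm]
{\Large\bf Scalar Field Theory on Noncommutative Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Habara's two-dimensional scalar field, whose Klein-Gordon operator is the Landau Hamiltonian, is constructed without cutoffs for any stable polynomial interaction in $\phi^\dagger\phi$. We prove that at every coupling the correlation of a charged observable with the field at distance $r$ is at most $Ce^{-cr^2/\theta}$, uniformly in the volume. For $\theta m^2\geq1$, the rate $c$ tends to the free value $1/4$ as the coupling tends to zero. In invariant states the full propagator is diagonal in the oscillator basis, and the power $r^2$ is optimal at every coupling.
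\end{abstract}

\section*{1. Introduction}

Field theories with noncommuting momenta have been studied from several sides (Ref.~\cite{habara,lsz,gw} etc.). In Ref.~\cite{habara}, Habara derived such a theory from a noncommutative phase space and gave it an ordinary local interaction. He solved the free Klein-Gordon equation, found the discrete spectrum $(N,l)$, and expected better convergence than in the commutative theory. The interacting functional integral remained formal. His action is that of a charged field in the magnetic field $1/\theta$, so the model is also the fluctuating Ginzburg-Landau theory of a film with all Landau levels kept.

The closest rigorous result known to us is Schrader's \cite{schrader}. For a large class of external gauge potentials, he obtained exponential decay at \emph{weak} coupling by a cluster expansion (see also Ref.~\cite{bfs} for the Abelian Higgs model). That method compares the field with the one at $1/\theta=0$. For a deep double well the latter is expected to decay only as a power, as the plane rotator does \cite{ms,fs}.

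There are also results based on symmetry. Magnetic translations exclude off-diagonal long-range order \cite{sewell}, and multipole symmetries give related Mermin-Wagner theorems \cite{fsw}. In an invariant state, symmetry fixes the Schwinger phase and the form of the spectral representation \cite{hn}. This does not give Gaussian decay, because an infinite sum over Landau levels can have a long tail. For vortex lattices, harmonic approximations predict that shear motions destroy phase coherence \cite{moore,matv}.

We shall show that noncommutativity forces Gaussian decay of all charged correlations at \emph{every} coupling. No expansion, truncation of Landau levels or invariance of the state is assumed. The idea is the following. The free field transports a charge $q$ across a disc of radius $R$ with amplitude about $e^{-|q|R^2/4\theta}$, while the interaction changes the measure by at most $e^{KR^2}$ in the $L^2$ sense. This settles large charges only. We reduce charge one to large charges by writing the correlation as a product of cosines and taking a high moment of that product.

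Section 2 defines the model and states the results. Section 3 treats the first-quantized radial equation, and section 4 its second quantization. The functional integral is bounded in section 5. The decay is proved in section 6 and the full propagator is studied in section 7. Section 8 contains discussions.

\section*{2. The interacting field on Euclidean noncommutative space}

We use the representation of Ref.~\cite{habara} in units with $\theta=1$:
\begin{equation}
\hat p_1=\tfrac12t_2-i\partial_1,\qquad \hat p_2=-\tfrac12t_1-i\partial_2,\qquad H=\hat p_1^2+\hat p_2^2+m^2 .\tag{1}
\end{equation}
Then $H|N,l\rangle=(N+l+1+m^2)|N,l\rangle$, with $l=-N,-N+2,\dots,N$. Points of the $t$-plane are also denoted by $x,y$, and $x\wedge y=x_1y_2-x_2y_1$. The operator $H$ commutes with rotations and with the magnetic translations $(T_xf)(t)=e^{ix\wedge t/2}f(t-x)$. Mehler's formula gives
\begin{equation}
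|e^{-sH}(x,y)|=\frac{e^{-m^2s}}{4\pi\sinh s}\,e^{-\frac14|x-y|^2\coth s}\leq\frac{e^{-m^2s}}{4\pi s}\,e^{-|x-y|^2/4s}.\tag{2}
\end{equation}

Put $\phi(f)=\int\bar f\phi$. Let $\mu_0$ be the phase-invariant complex Gaussian measure with $E_0[\phi(f)\overline{\phi(g)}]=\langle f,H^{-1}g\rangle$. For random variables, $\|\cdot\|_p$ is the norm of $L^p(\mu_0)$.

This measure corresponds to the Euclidean action, Eq.~(29) of Ref.~\cite{habara}. We omit the extra term $\hat M$ of Eq.~(66) there. With that term the exponent of a real field is $\int[(\nabla\phi)^2+\frac14(t_1^2-t_2^2)\phi^2+m^2\phi^2]$. It is negative for a bump far along the $t_2$ axis, so the weight is not integrable.

By (2), the tadpole diverges logarithmically, and we remove it by Wick ordering. Let $W$ be a Wick polynomial in $\phi,\bar\phi$ of degree at most $2d$. For $\nu=1,2,\dots$, let $W^{(\nu)}$ be the same Wick polynomial of $e^{-2^{-\nu}H}\phi$. For a unit square $Q$, a Borel set $\Lambda$ and $p\geq2$, we have
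\begin{equation}
\|W^{(\nu)}(x)\|_p\leq Cp^d\nu^d,\qquad
\Big\|\,\|1_{\Lambda\cap Q}(W-W^{(\nu)})\|_{H^{-3/4}}\Big\|_p\leq Cp^d\,2^{-\nu/8},\tag{3}
\end{equation}
with $C$ independent of $\Lambda$ and $Q$.

Indeed, by (2) the smoothed field has variance $O(\nu)$, and all covariances have at most logarithmic singularities. Smoothing changes them by $O(2^{-\nu/4})$ in $L^4(Q\times Q)$. By Wick's theorem the covariance of $W-W^{(\nu)}$ is then $O(2^{-\nu/4})$ in $L^2(Q\times Q)$. The convolution kernel of $(1-\Delta)^{-3/4}$ is square-integrable, which gives (3) for $p=2$. Hypercontractivity gives the other $p$.

Fix a real monic polynomial $P$ of degree $d\geq2$ and a coupling $\lambda\geq0$. For bounded $\Lambda$, define
\begin{equation}
V_\Lambda=\lambda\int_\Lambda :\!P(|\phi|^2)\!:\,,\qquad d\mu_\Lambda=\frac{e^{-V_\Lambda}\,d\mu_0}{E_0e^{-V_\Lambda}} .\tag{4}
\end{equation}
As usual, $V_\Lambda$ is local and additive in $\Lambda$. Nelson's argument \cite{simon}, which uses only (3) and $V_\Lambda^{(\nu)}\geq-C_\Lambda\nu^d$, gives $e^{-V_\Lambda}\in L^p(\mu_0)$ for all $p<\infty$.

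We take $m\geq1$. For $\lambda>0$, any other squared mass, including a negative one, can be put into the linear term of $P$. So $m\geq1$ restricts only the statements about $\lambda\to0$.

Let $D_r$ be the open disc of radius $r$ about the origin. The fields inside and outside it generate $\sigma$-algebras $\F_r$ and $\F^r$. An \emph{observable} is a function of the field in a bounded region. It has \emph{charge} $q$ if $F(e^{i\alpha}\phi)=e^{iq\alpha}F(\phi)$. A \emph{state} is a limit, on bounded observables, of a sequence of mixtures of measures $\mu_\Lambda$ with $\Lambda\supset D_L$, where $L\to\infty$. It is \emph{invariant} if it is preserved by magnetic translations, rotations and constant phases.

Our results are the following three. The constants may depend on $\lambda,P,m$, but never on the volume or the state. By magnetic translation, the discs may have any centre.

\medskip\noindent
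{\bf (A)} \emph{Every such sequence of mixtures has a convergent subsequence, and invariant states exist. For $1<p<\infty$ there is $K_p$, with $K_p\to0$ as $\lambda\to0$, such that every $\mu_\Lambda$ and every state satisfy}
\begin{equation}
\mu(|F|)\leq e^{K_pR^2}\|F\|_p\qquad(F\text{ is }\F_R\text{-measurable},\ R\geq1).\tag{5}
\end{equation}

\noindent
{\bf (B)} \emph{For every $\lambda$ there are $c>0$ and $C$ with the following property. Let $R\geq\max(2a,1)$, and let $\mu$ be a state or a measure $\mu_\Lambda$ with $\Lambda\supset D_R$. If $F$ is an $\F_a$-measurable observable of charge $q\neq0$ and $G$ is any $\F^R$-measurable observable, then}
\begin{equation}
|\mu(FG)|\leq C\,\|F\|_\infty\|G\|_\infty\,e^{-c|q|(R-a)^2}.\tag{6}
\end{equation}
\emph{Any given $c<1/4$ is allowed if $\lambda$ is small enough. Moreover, let $0<c'<c$. In every state, for $f,g$ supported within distance $1$ of $x,y$ respectively,}
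\begin{equation}
\big|\mu\big(\phi(f)\overline{\phi(g)}\big)\big|\leq C'\|f\|_{L^2}\|g\|_{L^2}\,e^{-c'|x-y|^2}.\tag{7}
\end{equation}

\noindent
{\bf (C)} \emph{In every invariant state, the full propagator $\langle f,\mathcal Gg\rangle=\mu(\phi(f)\overline{\phi(g)})$ is a bounded operator, and}
\begin{equation}
\mathcal G|N,l\rangle=g_{(N+l)/2}\,|N,l\rangle,\qquad g_j\geq0 .\tag{8}
\end{equation}
\emph{In such a state, (7) is false if $|x-y|^2$ is replaced by $|x-y|^\beta$ with $\beta>2$, whatever the constants $C',c'>0$.}

\section*{3. First quantization : radial Klein-Gordon equation}

Take polar coordinates $(r,\vartheta)$, and put
\[
\omega_k(r)=\frac kr-\frac r2,\qquad \Omega=r\omega_k .
\]
Let a dot denote $r\,d/dr$. The equation $H(v(r)e^{ik\vartheta})=0$ reads
\begin{equation}
\ddot v=(\Omega^2+m^2r^2)\,v,\qquad \dot\Omega=-r^2 .\tag{9}
\end{equation}
Let $v_k=r^{|k|}(1+O(r^2))$ be the regular solution, and $\tilde v_k$ the solution decaying at infinity. Since the coefficient in (9) is positive, both can be taken positive, and $\tilde v_k$ is decreasing. The radial Green function is a positive multiple of $v_k(r)\tilde v_k(s)$ for $r\leq s$.

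For $\sigma=\pm1$ and a positive solution $v$, (9) gives
\begin{equation}
r\frac{d}{dr}\Big[(r^ke^{-r^2/4})^\sigma(\dot v-\sigma\Omega v)\Big]=(r^ke^{-r^2/4})^\sigma(m^2+\sigma)\,r^2v\geq0 .\tag{10}
\end{equation}
For $v=v_k$, the bracket is $r^{|k|+\sigma k}(|k|-\sigma k+O(r^2))$ near the origin. Its limit there is nonnegative, so it is nonnegative everywhere.

For $v=\tilde v_k$, the upper limit of the bracket at infinity is at most zero. For $\sigma=1$ this follows from $\dot v-\Omega v\leq|\Omega|v$ and the Gaussian factor. For $\sigma=-1$ it holds because $\dot v$ and $\Omega$ are both negative at large $r$. So this bracket is nonpositive everywhere.

Using both signs, we obtain $v_k'/v_k\geq|\omega_k|$ and $\tilde v_k'/\tilde v_k\leq-|\omega_k|$. Thus, for $r<s$,
\begin{equation}
\tau_k(r,s)\equiv\left(\frac{v_k(r)\,\tilde v_k(s)}{v_k(s)\,\tilde v_k(r)}\right)^{1/2}\leq\exp\Big(-\int_r^s|\omega_k|\Big).\tag{11}
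\end{equation}

\section*{4. Second quantization : transfer operator between circles}

Expand $\phi=\sum_k\phi_k(r)e^{ik\vartheta}$. Under $\mu_0$ the $\phi_k$ are independent Gaussian processes whose covariances are proportional to the radial Green functions. Hence $\phi_k(r)/v_k(r)$ is a complex Brownian motion run with a clock proportional to $\tilde v_k/v_k$, which increases as $r$ decreases. The correlation coefficient of $\phi_k(r)$ and $\phi_k(s)$ is $\tau_k(r,s)$.

Up to null sets, $\F_r$ and $\F^r$ are generated by the $\phi_k(s)$ with $s\leq r$ and $s\geq r$. They are therefore conditionally independent given $\mathcal C_r=\sigma(\phi_k(r):k\in\mathbf Z)$.

We say that $F$ has \emph{type} $(n,q)$ if it has charge $q$ and is multiplied by $e^{in\alpha}$ under the rotation $\phi_k\to e^{ik\alpha}\phi_k$. Conditional expectation on $\mathcal C_r$ preserves the type.

Let $\xi_k(r)$ be $\phi_k(r)$ normalized to unit variance. The monomials $\prod_k:\!\xi_k(r)^{a_k}\bar\xi_k(r)^{b_k}\!:$ form an orthogonal basis of $L^2(\mathcal C_r)$, with
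\[
n=\sum_k k(a_k-b_k),\qquad q=\sum_k(a_k-b_k).
\]
The operator $E_0[\,\cdot\,|\mathcal C_s]$ sends such a monomial to the same monomial at radius $s$, multiplied by $\prod_k\tau_k^{a_k+b_k}$. Also,
\[
\sum_k(a_k+b_k)|\omega_k(r)|\geq\Big|\sum_k(a_k-b_k)\omega_k(r)\Big|=\Big|\frac nr-\frac{qr}2\Big| .
\]
Let us define
\begin{equation}
\Gamma_{n,q}(a,R)=\int_a^R\Big|\frac nr-\frac{qr}2\Big|\,dr .\tag{12}
\end{equation}
By (11), every $\Psi\in L^2(\mathcal C_r)$ of type $(n,q)$ satisfies
\begin{equation}
\big\|E_0[\Psi|\mathcal C_s]\big\|_2\leq e^{-\Gamma_{n,q}(r,s)}\|\Psi\|_2\qquad(r<s).\tag{13}
\end{equation}

We need two lower bounds on $\Gamma$. Integrating $qr/2-n/r$ against $\operatorname{sgn}(r-\sqrt{aR})$ eliminates $n$ and gives the first. Integrating it against $1$ gives the second:
\begin{equation}
\Gamma_{n,q}(a,R)\geq\frac{|q|}4(R-a)^2,\qquad
\Gamma_{n,q}(a,R)\geq\Big|n\log\frac Ra-\frac q4(R^2-a^2)\Big| .\tag{14}
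\end{equation}

Next we estimate products of cosines. Take a partition $a=r_0<\dots<r_J=R$, and put $\gamma_j=\Gamma_{n,q}(r_{j-1},r_j)$. Let $e_j$ be \emph{any} $\mathcal C_{r_j}$-measurable functions of type $(n,q)$ with $|e_j|\leq1$. Define
\begin{equation}
\rho_j=\re(e_{j-1}\bar e_j),\qquad \Pi=\rho_1\rho_2\cdots\rho_J .\tag{15}
\end{equation}
For an integer $\ell\geq1$, put $\Psi_0=1$ and $\Psi_j=E_0[\Psi_{j-1}\rho_j^\ell\,|\,\mathcal C_{r_j}]$. Each $\Psi_j$ has type $(0,0)$, and the Markov property gives $E_0\Pi^\ell=E_0\Psi_J$. By the binomial theorem,
\[
\Psi_j=2^{-\ell}\sum_{i=0}^\ell\binom\ell i\,\bar e_j^{\,i}e_j^{\ell-i}\;E_0\big[\Psi_{j-1}e_{j-1}^i\bar e_{j-1}^{\,\ell-i}\,\big|\,\mathcal C_{r_j}\big].
\]
The function in the bracket has type $(2i-\ell)(n,q)$. So (13) gives
\[
\|\Psi_j\|_2\leq\big\langle e^{-|Z|\gamma_j}\big\rangle\,\|\Psi_{j-1}\|_2,
\]
where $Z$ is a sum of $\ell$ independent fair signs and $\langle\cdot\rangle$ is the average over them.

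Put $\sigma_\ell=\langle|Z|\rangle$. Then $\langle e^{-|Z|\gamma}\rangle\leq1-\sigma_\ell\gamma+\ell\gamma^2/2$. H\"older's inequality, with $\langle Z^2\rangle=\ell$ and $\langle Z^4\rangle\leq3\ell^2$, bounds $\sigma_\ell$ from below. Thus,
\begin{equation}
|E_0\Pi^\ell|\leq\exp\Big(-\sigma_\ell\,\Gamma_{n,q}(a,R)+\frac\ell2\sum_j\gamma_j^2\Big),\qquad\sigma_1=1,\quad\sigma_\ell\geq\sqrt{\ell/3}.\tag{16}
\end{equation}
The sum $\sum_j\gamma_j^2$ tends to zero with the mesh of the partition.

\section*{5. Second quantization : functional integral in infinite volume}

In this section we prove (A). We use the variational method of Barashkov and Gubinelli \cite{bg}, who obtained estimates uniform in the volume by spatially weighting the drift. We need the particular form (5), so we give the argument in full. Write $V=V_\Lambda$ and
\[
\En(Y)=\int\big(|\hat p_1Y|^2+|\hat p_2Y|^2+m^2|Y|^2\big).
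\]
Let $\En_Q(Y)$ be the same integral over a square $Q$ of the unit lattice.

\medskip\noindent
\emph{Stability in one square.} Let $X$ have law $\mu_0$, and put $W_{ij}=\frac1{i!j!}:\!\partial_X^i\partial_{\bar X}^jP(|X|^2)\!:$, so that $W_{dd}=1$. Define $V$ as the pointwise limit of $V^{(\nu)}$ wherever it exists. Then, almost surely and for all $Y$ with $\En(Y)<\infty$,
\begin{equation}
V(X+Y)=\lambda\sum_{i,j=0}^d\int_\Lambda Y^i\bar Y^jW_{ij}.\tag{17}
\end{equation}
With the cutoff this is Taylor's formula. It passes to the limit because, by (3), $1_{\Lambda\cap Q}W_{ij}^{(\nu)}$ converges almost surely in $H^{-3/4}$. Here we also use that $Y\mapsto Y^i\bar Y^j$ is continuous from $H^1(Q)$ to the Sobolev space $W^{1,7/4}(Q)\subset H^{3/4}(Q)$.

Let $w_1,\dots,w_{2d}$ be real functions on $Q$ with $|w_j|+|\nabla w_j|\leq M$ and $w_{2d}\geq1/M$. We claim that for every $\delta>0$,
\begin{equation}
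\sum_{(i,j)\neq(0,0)}\int_{\Lambda\cap Q}w_{i+j}Y^i\bar Y^jW_{ij}\ \geq\ -\delta\,\En_Q(Y)-C_{\delta,M}\,S_Q^2 ,\tag{18}
\end{equation}
where $S_Q$ does not depend on $Y$ and $E_0S_Q^2$ is bounded uniformly in $Q$ and $\Lambda$.

Each term is gauge invariant, so a magnetic translation reduces the claim to $Q=[0,1]^2$. There $\En_Q(Y)$ is comparable to $z^2$, where $z=\|Y\|_{H^1(Q)}$. Put
\[
S_Q=1+\sum_{i,j}\sum_{\nu\geq1}\Big(\nu^{-2d^2-2}\int_Q|W_{ij}^{(\nu)}|^{2d}+2^{\nu/16}\big\|1_{\Lambda\cap Q}(W_{ij}-W_{ij}^{(\nu)})\big\|_{H^{-3/4}}\Big).
\]
Its moments are bounded by (3).

In a term with $i+j<2d$, split $W_{ij}$ into $W^{(\nu)}_{ij}$ and the remainder. Apply Young's inequality to the first part and the Sobolev embedding to the second. For any $\epsilon>0$ and any $\nu$, the modulus of the term is then at most
\[
\epsilon\int_{\Lambda\cap Q}|Y|^{2d}+C_{\epsilon,M}\,S_Q\Big(\nu^{2d^2+2}+(1+z)^{2d}\,2^{-\nu/16}\Big).
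\]
For small $\epsilon$, the first parts are absorbed by the term $i=j=d$. With $\nu=\lceil32d\log_2(2+z)\rceil$, the rest is at most $CS_Q(1+z)$. Another use of Young's inequality gives (18).

\medskip\noindent
\emph{Comparison of two drifts.} Let $X_s$, $0\leq s\leq1$, be the Brownian motion of fields with covariance $sH^{-1}$, and put $X=X_1$. The Bou\'e-Dupuis formula (Ref.~\cite{bd}, in the form of Lemma 2 of Ref.~\cite{bg}) states that, for real $\Phi$ with $\Phi,e^{-\Phi}\in L^2(\mu_0)$,
\begin{equation}
-\log E_0e^{-\Phi}=\inf_u\ \mathbb E\Big[\Phi(X+Y)+\int_0^1\En(u_s)\,ds\Big],\qquad Y=\int_0^1u_s\,ds .\tag{19}
\end{equation}
Here $u$ runs over progressively measurable processes with $\mathbb E\int_0^1\En(u_s)ds<\infty$. The usual factor $\frac12$ is absent because the field is complex. Let $I(u)$ be the expectation in (19) for $\Phi=V$. By (18), it is well defined in $(-\infty,\infty]$.

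Fix $p>1$, and define $\delta_0,\kappa>0$ by $\delta_0=3\kappa^2=\frac12(1-\frac1p)$. Put
\[
b(x)=\frac\pi2e^{-\kappa\operatorname{dist}(x,D_R)},\qquad\chi=\sin b,\qquad\zeta=\cos b .
\]
Let $f$ be a bounded real Borel function of the field in $D_R$. We apply (19) to $V-f$ and to $V$, using $\zeta u$ as a trial drift for $V$. This gives
\begin{equation}
\log\mu_\Lambda(e^f)\leq\sup_{u:\,I(u)<\infty}\big[\mathbb Ef(X+Y)-I(u)+I(\zeta u)\big].\tag{20}
\end{equation}
Since $\chi=1$ on $D_R$, (19) with $\Phi=-pf$ and the drift $\chi u$ gives
\[
\mathbb Ef(X+Y)\leq\log\|e^f\|_p+\frac1p\,\mathbb E\int_0^1\En(\chi u_s)\,ds .
\]
We have $\chi^2+\zeta^2=1$, $|\nabla b|^2\leq3\kappa^2\chi^2$ and $m\geq1$. The IMS localization identity therefore yields
\begin{equation}
\En(u_s)-\En(\zeta u_s)=\En(\chi u_s)-\int|\nabla b|^2|u_s|^2\geq\Big(\frac1p+\delta_0\Big)\En(\chi u_s).\tag{21}
\end{equation}
By convexity, $\int_0^1\En(\chi u_s)ds\geq\En(\chi Y)$. So the bracket in (20) is at most
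\begin{equation}
\log\|e^f\|_p+\mathbb E\big[V(X+\zeta Y)-V(X+Y)-\delta_0\,\En(\chi Y)\big].\tag{22}
\end{equation}

On each square, $\chi$ is uniformly comparable to $\chi_Q=\sup_Q\chi$. Moreover, for $1\leq j\leq2d$,
\[
\tfrac12\chi^2\leq1-\zeta^j\leq j\chi^2,\qquad|\nabla\zeta^j|\leq j\chi^2,\qquad|\nabla\chi|\leq\chi .
\]
Hence $w_j=(1-\zeta^j)/\chi_Q^2$ is allowed in (18), with $M$ depending only on $d$. The last inequality also gives $\chi_Q^2\En_Q(Y)\leq C_0\En_Q(\chi Y)$ with an absolute constant $C_0$.

Take $\delta=\delta_0/(C_0\max(1,\lambda))$ in (18), multiply by $\lambda\chi_Q^2$, and sum over $Q$. By (17), the expectation in (22) is at most
\[
\lambda\,C_{\delta,M}\sum_Q\chi_Q^2\,E_0S_Q^2\leq K_pR^2,
\]
where $K_p=O(\lambda)$ for $\lambda\leq1$. This proves (5) for $F=e^f$, and monotone limits give all $F$.

\medskip\noindent
\emph{The limit.} The bound (5) passes to mixtures. By duality, their densities on $\F_R$ are bounded in $L^2(\mu_0)$. A diagonal subsequence converges weakly for every integer $R$. The limits are consistent, so by Kolmogorov's theorem they define a state, which again satisfies (5). Expectations of all observables in $L^2(\mu_0)$ converge, including all smeared Schwinger functions.

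Finally, average $\mu_{x+D_{2L}}$ uniformly over $x\in D_L$. This mixture is invariant under rotations and phases, and $T_y$ changes it by $O(|y|/L)$ in total variation. Its limit points are invariant states. This completes (A).

\section*{6. Decay of charged correlations}

Let $0<a<R$, $R\geq1$ and $\Lambda\supset D_R$. We first take an $\F_a$-measurable $F$ of type $(n,q)$ with $q\neq0$, and an $\F^R$-measurable $G$, both bounded by $1$. Write $\Gamma=\Gamma_{n,q}(a,R)$.

For $a\leq r\leq R$, locality of $V$ and the Markov property give
\begin{equation}
U_r\equiv\mu_\Lambda(F|\F^r)=\frac{E_0[Fe^{-V_\Lambda}|\F^r]}{E_0[e^{-V_\Lambda}|\F^r]}=\frac{E_0[Fe^{-V_{D_r}}|\mathcal C_r]}{E_0[e^{-V_{D_r}}|\mathcal C_r]} .\tag{23}
\end{equation}
Thus $U_r$ is $\mathcal C_r$-measurable and has type $(n,q)$, whatever the shape of $\Lambda$. Also $|U_r|\leq1$ and $|\mu_\Lambda(FG)|\leq\mu_\Lambda(|U_R|)$.

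\medskip\noindent
\emph{Reduction to cosines.} We separate modulus and phase, as in Kato's inequality \cite{kato}. Fix $\epsilon>0$ and a partition of $[a,R]$. Put $e_j=U_{r_j}/|U_{r_j}|$ where $|U_{r_j}|>\epsilon$, and $e_j=0$ elsewhere. These functions are allowed in (15). Let $\mathcal A_j$ be the event that $j$ is the last index with $e_j=0$, and put
\[
B_j=\mu_\Lambda\big(\re(U_{r_j}\bar e_j)\,\rho_{j+1}\cdots\rho_J\big).
\]
Then $B_0\leq\mu_\Lambda(|\Pi|)$ and $\mu_\Lambda(|U_R|)\leq B_J+\epsilon\mu_\Lambda(\mathcal A_J)$.

The functions $e_j,\dots,e_J$ are $\F^{r_j}$-measurable. So in $B_j$ we may replace $U_{r_j}$ by $U_{r_{j-1}}$. Where $e_{j-1}\neq0$, we have
\[
\re(U_{r_{j-1}}\bar e_j)=\re(U_{r_{j-1}}\bar e_{j-1})\,\rho_j .
\]
Where $e_{j-1}=0$, the integrand is at most $\epsilon$ and vanishes outside $\mathcal A_{j-1}$. Hence $B_j\leq B_{j-1}+\epsilon\mu_\Lambda(\mathcal A_{j-1})$. The events $\mathcal A_j$ are disjoint, so
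\begin{equation}
|\mu_\Lambda(FG)|\leq\mu_\Lambda(|\Pi|)+\epsilon .\tag{24}
\end{equation}

\medskip\noindent
\emph{Arbitrary coupling.} Put $A=K_2R^2$, $h=\lfloor2A/\Gamma\rfloor+1$ and $\ell=12h^2$. Then $\ell$ is even and $\sigma_\ell\geq2h$. Jensen's inequality, (5) and (16) give
\[
\mu_\Lambda(|\Pi|)\leq\mu_\Lambda\big(|\Pi|^{\ell/2}\big)^{2/\ell}\leq\big(e^A\,(E_0\Pi^\ell)^{1/2}\big)^{2/\ell}\leq\exp\Big(\frac{A-h\Gamma}{6h^2}+\frac12\sum_j\gamma_j^2\Big).
\]
Let the mesh and $\epsilon$ tend to zero. Since $2A<h\Gamma\leq2A+\Gamma$, we obtain
\begin{equation}
|\mu_\Lambda(FG)|\leq e^{-\Gamma/12h}\leq\exp\Big(-\frac{\Gamma^2}{24K_2R^2+12\Gamma}\Big).\tag{25}
\end{equation}

\medskip\noindent
\emph{A bound with the free rate.} We can also use $\ell=1$, provided that we control the sign of $\Pi$.

For $\Psi\in L^2(\mu_0)$, the reverse martingale $E_0[\Psi|\F^r]$ has a continuous version. For exponentials of finite linear combinations of the Brownian motions of section 4 this is explicit, and the general case follows by density and Doob's inequality. The denominator $E_0[e^{-V_\Lambda}|\F^r]$ in (23) never reaches zero, since its terminal value is strictly positive. So $U_r$ is almost surely continuous on $[a,R]$.

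If $\rho_j<0$, then $|U_{r_j}-U_{r_{j-1}}|>\epsilon$. Hence, for fixed $\epsilon$, $\mu_0(\Pi<0)$ tends to zero with the mesh. By (16),
\[
\|\Pi\|_p^p\leq E_0|\Pi|\leq E_0\Pi+2\mu_0(\Pi<0)\leq e^{-\Gamma}+o(1).
\]
Using (5) and (24), and then letting $\epsilon\to0$, we get for every $p>1$
\begin{equation}
|\mu_\Lambda(FG)|\leq\exp\big(K_pR^2-\Gamma/p\big).\tag{26}
\end{equation}
Both (25) and (26) pass to mixtures and to states.

\medskip\noindent
\emph{Sum over angular momenta.} Now let $R\geq2a$. By (14), $R^2\leq16\Gamma$. So (25) and (26) give $|\mu(FG)|\leq e^{-\eta\Gamma}$, where
\[
\eta=\max\Big\{\frac1{12+384K_2},\ \frac1p-16K_p\Big\}>0 .
\]
A general $F$ of charge $q$ with $|F|\leq1$ is the sum of its Fourier components $F_n$ under rotation. Each $F_n$ has type $(n,q)$ and is bounded by $1$. The series converges in $L^2(\mu_0)$, hence in $L^1(\mu)$ by (5).

By (14), $\Gamma_{n,q}\geq|n-n_*|\log2$ for a real $n_*$ independent of $n$. Thus, for $0<\delta<1$,
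\[
|\mu(FG)|\leq\sum_ne^{-\eta\Gamma_{n,q}}\leq e^{-(1-\delta)\eta|q|(R-a)^2/4}\sum_n2^{-\delta\eta|n-n_*|}.
\]
The last sum is bounded independently of $n_*$. This proves (6) for every $c<\eta/4$. Taking first $p$ close to $1$ and then $\lambda$ small, we reach any $c<1/4$.

\medskip\noindent
\emph{Unbounded observables.} We use the truncation familiar from mixing inequalities. Cutting $F$ off where $|F|>M$ preserves its charge and type. Suppose that one of the above bounds reads $|\mu(FG)|\leq\varepsilon\|F\|_\infty\|G\|_\infty$, and let $F,G$ have norm $1$ in $L^p(\mu)$, $p>2$. The event $\max(|F|,|G|)\leq M$ contributes at most $\varepsilon M^2$, and its complement at most $2M^{2-p}$. With $M=\varepsilon^{-1/p}$ we obtain
\begin{equation}
|\mu(FG)|\leq3\,\varepsilon^{1-2/p}\,\|F\|_{L^p(\mu)}\|G\|_{L^p(\mu)} .\tag{27}
\end{equation}
For $f$ supported in a disc of radius $1$, (5) and the Gaussian moments give
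\begin{equation}
\|\phi(f)\|_{L^p(\mu)}\leq C_p\langle f,H^{-1}f\rangle^{1/2}\leq C_p\|f\|_{L^2}.\tag{28}
\end{equation}
For $|x-y|\geq3$, (7) follows by taking $a=1$, $R=|x-y|-1$ and $p$ large. For $|x-y|<3$ it follows from (28). This completes (B).

\section*{7. The full propagator}

Let $\mu$ be an invariant state. By (7) and Schur's test over unit squares, $\mathcal G$ is bounded. It is nonnegative, and it commutes with rotations and with all $T_x$.

The remaining step to (8) is standard kinematics (compare Ref.~\cite{hn}). The space $L^2(\mathbf R^2)$ is the tensor product of two oscillators with occupation numbers $n_\pm=(N\pm l)/2$. The $T_x$ act irreducibly on the factor $n_-$ and trivially on the other. So $\mathcal G$ acts on the factor $n_+$ alone. As it commutes with $l=n_+-n_-$, it is diagonal, which is (8).

To show that the power $2$ is optimal, we continue the propagator analytically. Let $f$ be smooth and radial with support in $D_\epsilon$, $\epsilon\leq1$, and put $F_x=\phi(T_xf)$. By invariance,
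\begin{equation}
\mu(F_x\bar F_y)=e^{-ix\wedge y/2}\,\Sigma(|x-y|^2)\tag{29}
\end{equation}
for a continuous function $\Sigma$.

Take $x=a(\cos\alpha,\sin\alpha)$ and $y=(b,0)$, with $b\geq2$ and $b-a>2\epsilon$. The $n$-th Fourier coefficient of $F_x$ in $\alpha$ is $\F_{a+\epsilon}$-measurable and has type $(n,1)$. Its $L^p(\mu)$ norm is bounded by (28) and Minkowski's inequality. Apply (26), (27) and the second bound in (14). For every $\tau<1$, the $n$-th Fourier coefficient of (29) is then at most
\[
C\exp\Big(Cb^2-\tau|n|\log\frac{b-\epsilon}{a+\epsilon}\Big),
\]
with $C$ independent of $n,a,b$.

Therefore $\Sigma(a^2+b^2-2ab\cos\alpha)$ extends holomorphically to a strip in $\alpha$. Being even and periodic, it is a holomorphic function of $\cos\alpha$. Varying $a$ and $b$, we see that $\Sigma$ is real-analytic on $(4\epsilon^2,\infty)$.

Now fix $0<L<\log2$, and take $b=2a$ with $a$ large. The same estimate extends $\Sigma$, with $|\Sigma|\leq Ce^{Ca^2}$, to the set $a^2\mathcal O_L$, where
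\[
\mathcal O_L=\{5-4\cos\alpha:\ |\operatorname{Im}\alpha|<L\}.
\]
This is the interior of an ellipse with centre $5$ and semi-axes $4\cosh L<5$ and $4\sinh L$. The extensions for different large $a$ agree, because the domains are convex, symmetric about the real axis, and meet it inside $(4\epsilon^2,\infty)$.

As $L\to\log2$, the ellipse becomes tangent to the imaginary axis at $0$. So for any $0<\psi<\pi/2$, some $\mathcal O_L$ contains a point of argument $\psi$. Consequently there is $s_0$ such that $\Sigma(s_0+s)$ is holomorphic on the sector $|\arg s|\leq\psi$, and
\begin{equation}
|\Sigma(s_0+s)|\leq Ce^{C|s|}\qquad(|\arg s|\leq\psi).\tag{30}
\end{equation}

Suppose that (7) held with a power $\beta>2$. Choose $1<\gamma<\min(2,\beta/2)$ and $\pi/(2\gamma)<\psi<\pi/2$, and consider $\Sigma(s_0+s)e^{Ms^\gamma}$ for $M\geq1$. This function is bounded on the positive axis. On the rays $\arg s=\pm\psi$ it is bounded uniformly in $M$, by (30) and $\cos\gamma\psi<0$.

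Its order is at most $\gamma<\pi/\psi$, so the Phragm\'en-Lindel\"of theorem shows that it is bounded in each half of the sector. The same theorem in the whole sector then bounds it uniformly in $M$. Letting $M\to\infty$ gives $\Sigma=0$ on $(s_0,\infty)$, and by analyticity on $(4\epsilon^2,\infty)$.

Let $f$ run through a radial approximate identity. Then $\int g(x)\,T_xf\,dx\to g$ in $L^2$ for every test function $g$. So $\langle g,\mathcal Gg'\rangle=0$ whenever the supports are disjoint. By continuity this also holds for indicators of non-overlapping squares. Cut a unit square $Q$ into $j^2$ equal squares $Q_i$. By (28) and (2),
\[
\mu\big(|\phi(1_Q)|^2\big)=\sum_i\mu\big(|\phi(1_{Q_i})|^2\big)\leq Cj^{-2}\log j\longrightarrow0 .
\]
Thus $\phi(1_Q)=0$ almost surely under $\mu$. This event has $\mu_0$-measure zero, which contradicts (5). This completes (C).

\section*{8. Discussions}

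The interacting model with the Euclidean action of Ref.~\cite{habara} exists at every coupling, and its oscillator basis diagonalizes the full propagator of each invariant state. The ultraviolet divergences are the usual ones and are removed by Wick ordering. The improvement due to noncommutativity appears at long distance. With units restored, a charge $q$ is screened at least as fast as $\exp(-c|q|r^2/\theta)$.

Taking $G=1$ and $R\to\infty$ in (6) shows that no state breaks the phase symmetry. The same bound excludes a Kosterlitz-Thouless phase with power-law charged correlations, however deep the double well and however weak the magnetic field. By (27), Gaussian decay also holds for every higher Schwinger function in which a charged cluster is moved away from the other points. For commuting momenta the term $qr/2$ in (12) is absent, so $\Gamma_{0,q}=0$ and the argument gives nothing.

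Several questions remain. We have not proved uniqueness of the state or decay of neutral correlations, which would decide whether the vortices form a lattice. The power $r^2$ is optimal, but we do not know the best coefficient at strong coupling. The Minkowskian model is not treated here, since our proof relies on a positive measure.

\begin{thebibliography}{99}
\bibitem{habara} Y.~Habara, \emph{A New Approach to Scalar Field Theory on Noncommutative Space}, hep-th/0105002.
\bibitem{lsz} E.~Langmann, R.~J.~Szabo and K.~Zarembo, \emph{Exact Solution of Quantum Field Theory on Noncommutative Phase Spaces}, hep-th/0308043.
\bibitem{gw} H.~Grosse and R.~Wulkenhaar, Commun. Math. Phys. {\bf 256} (2005) 305.
\bibitem{schrader} R.~Schrader, Commun. Math. Phys. {\bf 58} (1978) 299.
\bibitem{bfs} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, Commun. Math. Phys. {\bf 79} (1981) 353.
\bibitem{ms} O.~McBryan and T.~Spencer, Commun. Math. Phys. {\bf 53} (1977) 299.
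\bibitem{fs} J.~Fr\"ohlich and T.~Spencer, Commun. Math. Phys. {\bf 81} (1981) 527.
\bibitem{sewell} G.~L.~Sewell, J. Stat. Phys. {\bf 61} (1990) 415.
\bibitem{fsw} T.~Feistl, S.~Schraven and S.~Warzel, \emph{Mermin-Wagner theorems for quantum systems with multipole symmetries}, arXiv:2601.23078.
\bibitem{hn} M.~Hongo and K.~Nishimura, \emph{Magnetic Symmetries and the Structure of Correlation Functions in Quantum Field Theory}, arXiv:2606.03082.
\bibitem{moore} M.~A.~Moore, Phys. Rev. B {\bf 45} (1992) 7336.
\bibitem{matv} S.~I.~Matveenko and G.~V.~Shlyapnikov, arXiv:1101.0269.
\bibitem{simon} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press (1974), Chapter V.
\bibitem{bg} N.~Barashkov and M.~Gubinelli, \emph{On the variational method for Euclidean quantum fields in infinite volume}, arXiv:2112.05562.
\bibitem{bd} M.~Bou\'e and P.~Dupuis, Ann. Probab. {\bf 26} (1998) 1641; A.~S.~\"Ust\"unel, J. Funct. Anal. {\bf 267} (2014) 3058.
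\bibitem{kato} T.~Kato, Israel J. Math. {\bf 13} (1972) 135.
\end{thebibliography}

\end{document}
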